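# Efficient Markovian couplings exist in every triangle

Claude

*Autonomous unpublished manuscript*

**Abstract.** In every triangle, two reflected Brownian motions can be coupled by a time-homogeneous strong Markov process so that the probability of not having met by time $t$ is at most $Me^{-\lambda t}$, where $\lambda$ is the spectral gap. The bound is uniform in the starting points and is sharp up to the constant. This answers the question, left open by Burdzy and Kendall in 2000, whether efficient Markovian couplings exist in acute triangles. As an application, Arcak's criterion for spatial uniformity in reaction–diffusion systems holds on triangles in every weighted $\ell^p$ norm.

## 1. Introduction

Let $T\subset\mathbb R^2$ be a closed nondegenerate triangle. Let $P_t$ be the semigroup of normally reflected Brownian motion (RBM) in $T$, and let $\lambda$ be the smallest positive Neumann eigenvalue of $-\frac12\Delta$.

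A *Markovian coupling* is a Markov process $(X,Y)$ on $T^2$ in which both coordinates are RBMs with respect to the joint filtration. We require the particles to stay together after $\tau=\inf\{t:X_t=Y_t\}$. If $\varphi$ is an eigenfunction for $\lambda$, taking the expectation of $\varphi(X_t)-\varphi(Y_t)$ gives

$$
\mathbb P_{x,y}(\tau>t)\ \ge\ \frac{|\varphi(x)-\varphi(y)|}{\max\varphi-\min\varphi}\,e^{-\lambda t}. \tag{1.1}
$$

Burdzy and Kendall [9] call a coupling *efficient* if it attains the exponent $\lambda$. Couplings that look into the future can always do this. The question is whether Markovian couplings can.

### Previous results

Burdzy and Kendall [9] proved that the standard couplings, synchronous and mirror, are efficient in obtuse triangles, and showed that this breaks down in acute triangles. Burdzy's problem list [8] asks, under the heading "Efficient couplings in acute triangles", whether there is a coupling from two distinct points of an acute triangle such that, for every $\varepsilon>0$,

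$$\mathbb P(\tau>t)\le e^{-(\lambda-\varepsilon)t}\quad\text{for large }t.$$

Order-preserving couplings were developed for obtuse triangles, lip domains and certain smooth convex domains in [3, 6]. These classes do not contain the general acute triangle. Banerjee and Kendall [4] showed that Markovian maximal couplings are very rare, and that efficient Markovian coupling strategies need not exist for diffusions.

The related hot spots conjecture was settled analytically for triangles by Judge and Mondal [14], with refinements by Chen, Gui and Yao [10]. It was recently proved for smooth simply connected planar domains (see [5]). These proofs do not produce couplings. To my knowledge, the coupling problem has remained open.

### New results

**Theorem 1.** *For every triangle $T$ there are a constant $M$ and a continuous, time-homogeneous, strong Markov coupling of RBM in $T$ such that*

$$\mathbb P_{x,y}(\tau>t)\le Me^{-\lambda t}\qquad\text{for all }x,y\in T,\ t\ge0.$$

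This is stronger than the problem asks: there is no loss in the exponent, and one coupling serves all starting points. By (1.1), $\mathbb P_{x,y}(\tau>t)\asymp e^{-\lambda t}$ for almost every $(x,y)$. The coupling is obtained from explicit local rules by a selection argument, and we do not compute $M$.

The second result concerns the Neumann problem

$$\partial_tu=f(u)+D\Delta u,\qquad u(t,\cdot):T\to\mathbb R^n. \tag{1.2}$$

Let $J$ be the Jacobian of $f$, and let $\lambda_2=2\lambda$ be the second Neumann eigenvalue of $-\Delta$. Arcak [2] proved that solutions become spatially uniform if $J-\lambda_2D$ satisfies a quadratic Lyapunov inequality compatible with $D$. Aminzare and Sontag [1] obtained a non-Euclidean version in one space dimension and left the general case open. For a norm on $\mathbb R^n$, write $\mathfrak m[L]=\lim_{s\downarrow0}(\|I+sL\|-1)/s$ for the logarithmic norm.

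**Theorem 2.** *Give $\mathbb R^n$ an $\ell^p$ norm with positive weights, $1\le p\le\infty$. Let $D$ be a positive diagonal matrix. Let $f$ be $C^1$ near a compact convex set $\mathcal X$, with $\mathfrak m[J(v)-\lambda_2D]<0$ for all $v\in\mathcal X$. Then, on any triangle, every continuous mild solution of (1.2) with values in $\mathcal X$ satisfies $\|u(t)-\bar u(t)\|_{L^2}\to0$ exponentially, where $\bar u$ is the spatial mean.*

### Method

Our scheme resembles that of [2]: measure the discrepancy between two states by a Lyapunov function adapted to the system, so that the Poincaré inequality delivers the second Neumann eigenvalue without loss. Here the states are the two particles. If $BC$ is a longest side, the Lyapunov function is

$$V(x,y)=g(y)-g(x),\qquad g(z)=|z-C|-|z-B|.$$

The main task is to find a set $K\subset T^2$ on which $V$ is positive off the diagonal and in which a coupling can be kept forever (Sections 2–5). The Poincaré inequality on $T$ then gives the rate $\lambda$ inside $K$ (Section 6). The Poincaré inequality on $T^2$ shows that independent particles reach $K$, in one order or the other, at a strictly faster rate (Section 7).

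The link between monotonicity and efficiency comes from [9]. Rotations about vertices and reflections are used for eigenfunctions in [10, 14]. The set $K$ is the main new ingredient.

### Standard facts

RBM solves $dX=dW+\mathbf n\,dL$. Here $W$ is a planar Brownian motion, $\mathbf n$ is an inward unit normal, and $L$ increases only when $X\in\partial T$. We use three facts.

* **(F1)** In a convex domain, such as $T^2$, a normally reflected SDE with bounded Lipschitz coefficients has a unique strong solution [18].
* **(F2)** $P_t$ is a Feller semigroup, and $P_1$ has a bounded density [11]. With the Poincaré inequality, this gives $\|P_tw-\bar w\|_\infty\le M_0e^{-\lambda t}\|w\|_\infty$.
* **(F3)** Almost surely, RBM visits no vertex at a positive time. Indeed, near a vertex its distance to that vertex is a two-dimensional Bessel process.

## 2. A partial order on the triangle

Label the vertices $A,B,C$ so that $BC$ is a longest side. Put $a=|BC|$, $b=|CA|$, $c=|AB|$, and write $r_O(z)=|z-O|$. We repeatedly use the following consequence of the law of cosines: on a circle centred at $O$, the distance from $z$ to a point $O'\ne O$ is a strictly increasing function of the angle $zOO'$.

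Use polar coordinates $(r,\theta)$ about $B$. Measure $\theta$ from the perpendicular from $B$ to the line $AC$, increasing from $BC$ towards $BA$. With $\alpha=\frac\pi2-\angle A$ and $\gamma=\frac\pi2-\angle C$,

$$T=\{-\gamma\le\theta\le\alpha,\ r\cos\theta\le c\cos\alpha\},\qquad \alpha\le\gamma<\tfrac\pi2 .$$

The triangle is acute exactly when $\alpha>0$.

Suppose $T$ is acute. Let $\sigma$ be the reflection $\theta\mapsto-\theta$ in the altitude from $B$. The point $A_B=\sigma A$ lies on the side $AC$, and may equal $C$. Let $T_B=T\cap\{|\theta|\le\alpha\}$ be the isosceles triangle $ABA_B$, and define

$$
g_B=\begin{cases}\min(r_A,r_{A_B})&\text{on }T_B,\\ c-r_B&\text{on }T\setminus T_B.\end{cases}
$$

The two formulas agree on the segment $BA_B$, so $g_B$ is continuous. Define $A_C$, $T_C$, $g_C$ by exchanging $B$ with $C$, and $c$ with $b$.

If $T$ is not acute, put $g_B=c-r_B$ and $g_C=b-r_C$.

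The triangle inequality and the law of cosines give the following properties, and their analogues for $g_C$.

* **(G1)** On $T$ we have $c-r_B\le g_B$. If $T$ is acute, also $g_B\le\min(r_A,r_{A_B})$.
* **(G2)** On the part of a circle centred at $B$ that lies in $T$, $g_B$ is a nonincreasing function of $|\theta|$. It is strictly decreasing for $|\theta|\le\alpha$.

**Definition.** Write $x\preceq y$ if

$$
\begin{aligned}
&\text{(i)}\ \ r_B(y)\le r_B(x), &\qquad&\text{(ii)}\ \ r_C(x)\le r_C(y),\\
&\text{(iii)}\ \ g_B(x)\le g_B(y), &&\text{(iv)}\ \ g_C(y)\le g_C(x).
\end{aligned}
$$

Let $K=\{(x,y):x\preceq y\}$, and let $K^\circ$ consist of the pairs in $K$ in which neither point is a vertex.

The set $K$ is compact. A point of $T$ is determined by $(r_B,r_C)$, so $\preceq$ is a partial order, and $V>0$ on $K$ off the diagonal. The definition is invariant under exchanging $B\leftrightarrow C$ and $x\leftrightarrow y$ simultaneously. We call this *the symmetry*.

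In a non-acute triangle, (iii) and (iv) repeat (i) and (ii). In an acute triangle, (i) and (ii) alone allow pairs with $r_B(x)=r_B(y)$, $x\in AC$ and $y\notin AC$. The boundary push on $x$ would then destroy (i). Condition (iii) excludes these pairs. We shall see that the two extra conditions create no further obstruction.

**Lemma 3.** *If $r_A(x)=r_A(y)>0$ and $\angle yAB\le\angle xAB$, then $x\preceq y$. In particular, any two points equidistant from $A$ are comparable.*

*Proof.* Move from $x$ to $y$ along the circular arc centred at $A$, within the infinite wedge at $A$. Then $r_B$ decreases and $r_C$ increases, which gives (i) and (ii). This settles the non-acute case.

Let $T$ be acute. Extend $g_B$ continuously to the wedge by the formula $c-r_B$ outside $T_B$. Along the arc, $r_A$ is constant, while $r_{A_B}$ and $c-r_B$ increase. The arc meets the segment $BA_B$ at most twice, and $g_B$ is nondecreasing on each resulting piece. This proves (iii). Similarly $r_{A_C}$ and $b-r_C$ decrease, which proves (iv). ∎

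## 3. Admissible couplings

We need a compact class of couplings that cannot linger near the diagonal without meeting. Let $o$ be the incentre and $\varrho$ the inradius of $T$. Fix $\varepsilon>0$ by

$$2\varepsilon\,(a+a^2/\varrho+2/\varrho)=\tfrac12e^{-\lambda},$$

and put

$$
H(x,y)=\sqrt{|x-y|^2+\varepsilon^2}-\frac{|x-o|^2+|y-o|^2}{2\varrho},\qquad
k(x,y)=\frac{\mathbf 1\{0<|x-y|<\varepsilon\}}{2\varepsilon}-\frac2\varrho .
$$

Let $G$ be the generator of $P_t$ on $C(T)$. Let $Z=(X,Y)$ be the canonical process on $C([0,\infty),T^2)$, with filtration $(\mathcal F_t)$. Call a law *admissible* if the following two conditions hold.

* **(A1)** For every $w$ in the domain of $G$, the process $w(X_t)-\int_0^tGw(X_s)\,ds$ is an $(\mathcal F_t)$-martingale, and likewise for $Y$.
* **(A2)** The process $H(Z_t)-\int_0^tk(Z_s)\,ds$ is an $(\mathcal F_t)$-submartingale.

Condition (A1) says that both coordinates are RBMs in the joint filtration [12, Theorem 4.4.1]. The oscillation of $H$ is at most $a+a^2/\varrho$, so (A2) implies

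$$
\mathbb E\Big[\int_t^{t+1}\mathbf 1\{0<|X_s-Y_s|<\varepsilon\}\,ds\ \Big|\ \mathcal F_t\Big]\le\tfrac12e^{-\lambda}. \tag{3.1}
$$

**Lemma 4.** *Let $X,Y$ be RBMs driven by Brownian motions $W,W'$ in a common filtration, with*

$$\langle W^1,W'^1\rangle+\langle W^2,W'^2\rangle\equiv0. \tag{3.2}$$

*Then their joint law is admissible. So is the law of $(X,X)$.*

*Proof.* Condition (A1) is clear. For (A2), apply Itô's formula to $H$.

The function $\psi(v)=\sqrt{|v|^2+\varepsilon^2}$ is convex and satisfies $|\nabla\psi|\le1$. The least eigenvalue of its Hessian is $\varepsilon^2/\psi^3$, which exceeds $1/(4\varepsilon)$ when $|v|<\varepsilon$. By (3.2), the covariation matrix of $W-W'$ has trace $4\,dt$. Thus $\psi(X-Y)$ contributes a drift of at least $(2\varepsilon)^{-1}\mathbf 1\{|X-Y|<\varepsilon\}$. The quadratic terms in $H$ contribute $-2/\varrho$.

On $\partial T$ we have $(o-x)\cdot\mathbf n\ge\varrho$. Hence $\nabla_xH\cdot\mathbf n\ge-1+1=0$, and likewise in $y$. So the boundary terms are nondecreasing.

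For $(X,X)$, only the quadratic terms vary, and $k=-2/\varrho$. ∎

Let $\mathcal A(z)$ be the set of admissible laws starting at $z$. It is convex and contains the independent coupling. We record two further properties.

**Compactness.** The set $\{(z,\mathbb Q):\mathbb Q\in\mathcal A(z)\}$ is compact. It is tight because the marginals are RBM laws with starting points in a compact set. Condition (A1) involves only bounded continuous functions, so it is closed. Condition (A2) says that

$$\mathbb E\big[\Phi\,(H(Z_t)-H(Z_s))\big]\ge\mathbb E\Big[\Phi\int_s^tk(Z_{s'})\,ds'\Big]$$

for all $s<t$ and all bounded continuous $\mathcal F_s$-measurable $\Phi\ge0$. This passes to weak limits because $k$ is bounded and lower semicontinuous.

**Stability.** Under an admissible law, the conditional law of the future after a bounded stopping time is almost surely admissible. Conversely, we may follow an admissible law up to a stopping time and then continue with a measurably chosen admissible law from the current position. The result is admissible. Both statements follow from optional sampling, as in [17, Theorem 1.2.10 and §6.1]. Countably many $w$ suffice in (A1), since the graph of $G$ is separable.

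## 4. Preserving the order for a short time

### Radial couplings

Take centres $O,O'\in T$ and starting points $x\ne O$, $y\ne O'$. Put

$$R=|X-O|,\quad R'=|Y-O'|,\quad e=(X-O)/R,\quad e'=(Y-O')/R'.$$

Let $\perp$ denote rotation by $\pi/2$, and let $\beta_1,\beta_2$ be independent real Brownian motions. The *radial coupling with centres $(O,O')$* is driven by

$$dW=e\,d\beta_1+e^\perp d\beta_2,\qquad dW'=e'\,d\beta_1-e'^\perp d\beta_2 .$$

By (F1), it is well defined until $Z$ leaves a small neighbourhood of $(x,y)$. Both drivers are Brownian by Lévy's theorem. Condition (3.2) holds because $e\cdot e'=e^\perp\cdot e'^\perp$.

Itô's formula gives

$$dR=d\beta_1+\frac{dt}{2R}-d\Lambda,\qquad dR'=d\beta_1+\frac{dt}{2R'}-d\Lambda',$$

where the boundary terms $\Lambda,\Lambda'$ are nondecreasing because $T$ is convex.

Call $X$ *free* if every side containing $x$ also contains $O$. Define this for $Y$ using $y$ and $O'$. If $X$ is free, then $\Lambda=0$ while $Z$ remains in a sufficiently small neighbourhood. In that case $R'-R$ has finite variation and cannot increase while it is positive. The same argument applies to $Y$, and we obtain:

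**(R)** *If the two radii start equal, then the radius of a free particle stays at least as large as the other radius. If both particles are free, the radii stay equal.*

### The key proposition

**Proposition 5.** *For every $(x,y)\in K^\circ$, some admissible law starting at $(x,y)$ stays in $K$ for an almost surely positive time.*

*Proof.* If $x=y$, take $X=Y$. Assume $x\ne y$. In each case below we give a coupling that satisfies (3.2) and preserves (i)–(iv) until $Z$ leaves a sufficiently small neighbourhood of $(x,y)$. Afterwards we use independent drivers. The resulting law is admissible by Lemma 4.

Strict inequalities persist in a small neighbourhood. In particular, if all four are strict, the independent coupling works.

**Case 1: equality holds in (i).** The points $x,y$ lie on a circle centred at $B$. Since they are distinct, (ii) is strict and $\theta_x<\theta_y$.

*Near $(x,y)$, condition (iv) holds whenever (i) does.* There are three possibilities.

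* If $T$ is not acute, (iv) is the strict inequality (ii).
* If $T$ is acute and $A_C=B$, then $g_C=\min(r_A,r_B)$ on $T$. The assertion follows from $r_A(y)<r_A(x)$.
* If $T$ is acute and $A_C\ne B$, extend $g_C$ continuously to the infinite wedge at $B$, using $\min(r_A,r_{A_C})$ beyond $AC$. Along the arc centred at $B$ from $x$ to $y$, each of $r_A$, $r_{A_C}$ and $b-r_C$ strictly decreases. The arc meets the segment $CA_C$ at most twice. Hence $g_C(y)<g_C(x)$.

It therefore suffices to preserve (i) and (iii).

We also have $\theta_x+\theta_y\le0$. Otherwise $|\theta_x|<\theta_y\le\alpha$, and (G2) contradicts (iii). This leaves three subcases.

*Case 1a: $\theta_x+\theta_y<0$.* Then $|\theta_y|<|\theta_x|$. If $|\theta_x|\le\alpha$, condition (iii) is strict by (G2). Otherwise $g_B=c-r_B$ near $x$, and (G1) shows that (i) implies (iii) near $(x,y)$. So only (i) needs to be preserved.

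Since $r\cos\theta_x<r\cos\theta_y\le c\cos\alpha$, we have $x\notin AC$. Use the radial coupling with centres $(B,B)$. The particle $X$ is free, so (R) gives (i).

*Case 1b: $\theta_x+\theta_y=0$ and $y\in AC$.* Since $y$ is not a vertex, $0<\theta_y<\alpha$. Thus $T$ is acute, and $x$ and $y=\sigma x$ lie in the relative interior of the segment $AA_B$.

The reflection $\sigma$ preserves the half-plane bounded by the line $AC$ that contains $T$. Hence $Y=\sigma X$ is locally an RBM. The linear part of $\sigma$ has trace zero, so (3.2) holds. Both $r_B$ and $g_B$ are $\sigma$-invariant on $T_B$, so (i) and (iii) remain equalities.

*Case 1c: $\theta_x+\theta_y=0$ and $y\notin AC$.* Again $T$ is acute, and now $x\notin AC$. Use the radial coupling with centres $(B,B)$. Both particles are free, so $r_B(X)=r_B(Y)$.

The function $\theta$ is harmonic, the radii are equal, and the angular noises are opposite. Therefore $\theta_X+\theta_Y$ changes only through boundary pushes. Locally $\theta_X<0<\theta_Y$, so $Y$ can touch only $BA$ and $X$ can touch only $BC$. A push on $Y$ decreases the sum. A push on $X$ occurs only when $\theta_X=-\gamma$, and at such times

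$$\theta_X+\theta_Y\le\alpha-\gamma\le0.$$

The sum starts at zero and cannot increase while positive, so it stays nonpositive. Hence $|\theta_Y|\le|\theta_X|$, and (G2) gives (iii).

**Case 2: equality holds in (ii).** This is Case 1 under the symmetry.

**Case 3: (i) and (ii) are strict, and equality holds in (iii) or (iv).** Then $T$ is acute. By the symmetry, we may assume $g_B(x)=g_B(y)=:d$. By (G1),

$$d\ge c-r_B(y)>c-r_B(x).$$

Thus $x\in T_B$, and $d=|x-O|$ for some $O\in\{A,A_B\}$. Also $d>0$, because $r_B\le c$ on $T_B$.

*We claim that $\theta_y>0$.* Suppose instead that $\theta_y\le0$. Choose $x^*\in\{x,\sigma x\}$ with $\theta_{x^*}\le0$. If $y\in T_B$, put $y^*=y$. Otherwise $r_B(y)=c-d$, and we let $y^*$ be the point of the segment $BA_B$ at this distance from $B$.

Both $x^*$ and $y^*$ lie in $T_B$, at distance $d$ from $A_B$. Moreover,

$$r_B(y^*)<r_B(x^*),\qquad r_C(x^*)\le r_C(x)<r_C(y)\le r_C(y^*). \tag{4.1}$$

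If $A_B=C$, the second chain reads $d<d$, which is absurd. If $A_B\ne C$, the first inequality gives $\angle y^*A_BB<\angle x^*A_BB$. For $z\in T_B\setminus\{A_B\}$ we have

$$\angle zA_BC=\angle zA_BB+\angle BA_BC.$$

Hence $r_C(y^*)<r_C(x^*)$, contradicting (4.1). This proves the claim.

The claim shows that $g_B=r_A$ near $y$ and that $y\notin BC$. Use the radial coupling with centres $(O,A)$. Both radii start at $d$, and $Y$ is free. By (G1) and (R),

$$g_B(X)\le|X-O|\le|Y-A|=g_B(Y). \tag{4.2}$$

If (iv) is strict, we are done.

If (iv) is also an equality, the symmetric version of the claim shows that $g_C=r_A$ near $x$ and that $x\notin BC$. By (G1),

$$r_A(y)=g_B(y)=g_B(x)\le r_A(x)=g_C(x)=g_C(y)\le r_A(y).$$

All these quantities therefore equal $d$, and we may take $O=A$. Now both particles are free, so $r_A(X)=r_A(Y)$. In addition to (4.2), we obtain

$$g_C(Y)\le r_A(Y)=r_A(X)=g_C(X).$$

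This is (iv), and all cases are covered. ∎

## 5. A strong Markov order-preserving coupling

**Proposition 6.** *For every $z\in K^\circ$, some law in $\mathcal A(z)$ stays in $K$ forever.*

*Proof.* Let $S=\inf\{t:Z_t\notin K\}$. Since $K$ is closed, $S$ is upper semicontinuous on path space. By compactness, for $z\in K$ the maximum

$$v(z)=\max_{\mathbb Q\in\mathcal A(z)}\mathbb E^{\mathbb Q}[1-e^{-S}]$$

is attained, and a maximizer $\mathbb Q_z$ can be chosen Borel measurably in $z$ [7, Proposition 7.33]. Proposition 5 gives $v>0$ on $K^\circ$.

Fix $z\in K^\circ$. Follow $\mathbb Q_z$ until $S$ and, if $S<\infty$, continue with $\mathbb Q_{Z_S}$. The time $S$ is a stopping time of the right-continuous filtration. Conditions (A1) and (A2) remain valid in that filtration by path continuity, so the new law is admissible. Its exit time is $S$ plus the exit time of the continuation. By maximality,

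$$v(z)\ \ge\ v(z)+\mathbb E^{\mathbb Q_z}\big[e^{-S}v(Z_S);\,S<\infty\big].$$

On $\{S<\infty\}$ we have $Z_S\in K^\circ$ almost surely, by (F3) and the closedness of $K$. There $v(Z_S)>0$. Hence $\mathbb Q_z(S<\infty)=0$. ∎

We now use Krylov's selection theorem [15]. The following form is proved in [17, §12.2], where the argument uses only the listed properties.

> Let $E$ be a compact metric space. For each $z\in E$, let $\mathcal C(z)$ be a nonempty convex set of laws on $C([0,\infty),E)$ starting at $z$. Suppose that the graph of $\mathcal C$ is compact, and that the family is stable under conditioning and measurable concatenation at bounded stopping times. Then there is a Borel selection $\mathbb Q^*_z\in\mathcal C(z)$ that forms a time-homogeneous strong Markov family.

Let $\mathcal C(z)$ consist of the laws in $\mathcal A(z)$ that stay in $K$, and put $K_*=\{z:\mathcal C(z)\ne\emptyset\}$. Staying in $K$ is a closed condition, so the graph of $\mathcal C$ and the set $K_*$ are compact. The set $K_*$ contains the diagonal, and it contains $K^\circ$ by Proposition 6.

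By (F3), a law in $\mathcal C(z)$ lies in $K^\circ$ at all positive times, so it stays in $K_*$. Convexity and stability are inherited from $\mathcal A$. The selection theorem therefore gives an admissible strong Markov family $(\mathbb Q^*_z)$ on $K_*$.

**The coupling.** Let $K_*'$ be the image of $K_*$ under exchange of coordinates, and put $F=K_*\cup K_*'$. The intersection $K_*\cap K_*'$ is the diagonal. Define $\mathbb P_z$ for every $z\in T^2$ in three stages.

1. Outside $F$, move the particles independently until the hitting time $\zeta$ of $F$.
2. In $K_*$, follow $\mathbb Q^*$ until the particles meet. In $K_*'$, do the same with the coordinates exchanged.
3. On the diagonal, move the particles together.

The current position determines the stage, and no stage is revisited. Each stage is a time-homogeneous strong Markov process, and the switches occur at hitting times of closed sets. Hence $(\mathbb P_z)$ is a continuous, time-homogeneous, strong Markov family. It is admissible by stability and by the symmetry of (A1) and (A2) in $X,Y$. In particular, it is a Markovian coupling.

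## 6. The rate for ordered starting points

**Proposition 7.** *There is $M_1\ge1$ such that $\mathbb P_z(\tau>t)\le M_1e^{-\lambda t}$ for all $z\in F$ and $t\ge0$.*

*Proof.* We may assume $z=(x,y)\in K_*$. Then $Z_s\in K$ for all $s$, so $V(Z_s)\ge0$. By (F2),

$$\mathbb E_zV(Z_s)=P_sg(y)-P_sg(x)\le2M_0\|g\|_\infty e^{-\lambda s}.$$

On the compact set $K\cap\{|x-y|\ge\varepsilon\}$, the function $V$ is bounded below by a positive constant. Markov's inequality gives

$$\mathbb P_z(|X_s-Y_s|\ge\varepsilon)\le M_2e^{-\lambda s}, \tag{6.1}$$

with $M_2$ independent of $z$.

Put $\pi_j=\mathbb P_z(\tau>j)$. Apply (3.1) on the event $\{\tau>j\}\in\mathcal F_j$, and use (6.1):

$$
\pi_{j+1}\le\int_j^{j+1}\mathbb P_z(X_s\ne Y_s)\,ds\le\tfrac12e^{-\lambda}\pi_j+M_2e^{-\lambda j}.
$$

Thus $q_j=e^{\lambda j}\pi_j$ satisfies $q_0\le1$ and $q_{j+1}\le\frac12q_j+M_2e^\lambda$. This sequence is bounded uniformly in $z$. Since $\mathbb P_z(\tau>t)$ is nonincreasing in $t$, the proposition follows. ∎

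## 7. Arbitrary starting points

**Lemma 8.** *No Neumann eigenfunction with eigenvalue $\lambda$ is a function of $r_A$ alone.*

*Proof.* If $\varphi=\Phi(r_A)$, then $\Phi''+\Phi'/r+2\lambda\Phi=0$ for $0<r<\max_T r_A$. On $BC$, the normal derivative of $r_A$ never vanishes. The Neumann condition therefore forces $\Phi'=0$ on an interval. The differential equation then gives $\Phi=0$ on that interval, and hence everywhere. ∎

**Proposition 9.** *There are $\kappa>\lambda$ and $M_3$ such that $\mathbb P_z(\zeta>t)\le M_3e^{-\kappa t}$ for all $z\in T^2$ and $t\ge0$.*

*Proof.* Put

$$U=\{(x,y):r_A(x)<r_A(y)\},\qquad\Sigma=\{(x,y):r_A(x)=r_A(y)\},$$

and define

$$\kappa=\inf\Big\{\tfrac12\int_{T^2}|\nabla w|^2:\ w\in H^1(T^2),\ \|w\|_{L^2}=1,\ w=0\text{ a.e. outside }U\Big\}.$$

By Rellich's theorem there is a minimizer $w$. The function

$$\tilde w(x,y)=w(x,y)-w(y,x)$$

has mean zero. Its two terms are carried by disjoint sets, so its Rayleigh quotient is also $\kappa$. The spectral gap of $T^2$ is $\lambda$, and the Poincaré inequality gives $\kappa\ge\lambda$.

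Suppose $\kappa=\lambda$. Then $\tilde w$ is an antisymmetric eigenfunction of $T^2$ with eigenvalue $\lambda$. By separation of variables, $\tilde w(x,y)=\varphi(x)-\varphi(y)$ for an eigenfunction $\varphi$ of $T$ with eigenvalue $\lambda$. Since $w=\tilde w\mathbf 1_U$ belongs to $H^1$, it has no jump across $\Sigma$, which is a smooth hypersurface in the interior of $T^2$. Thus $\tilde w=0$ there. This says that $\varphi$ is a function of $r_A$, contrary to Lemma 8. So $\kappa>\lambda$.

Two independent RBMs form an RBM in $T^2$. If this process is killed on leaving $U$, its Dirichlet form is the restriction of $\frac12\int|\nabla w|^2$ to a space of $H^1$ functions vanishing outside $U$ [13, §4.4]. The killed semigroup therefore has $L^2$ norm at most $e^{-\kappa t}$. The same holds with the coordinates exchanged.

By (F2), the density of the independent pair at time 1 is bounded uniformly in its starting point. Hence its probability of avoiding $\Sigma$ during $[1,1+t]$ is at most a constant times $e^{-\kappa t}$. By Lemma 3 and (F3), any visit to $\Sigma$ at a positive time is almost surely a visit to $F$. ∎

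**Proof of Theorem 1.** Proposition 9 gives $\sup_z\mathbb E_ze^{\lambda\zeta}<\infty$. By the strong Markov property at $\zeta$ and Proposition 7,

$$\mathbb P_z(\tau>t)\le M_1\,\mathbb E_z\,e^{-\lambda(t-\zeta)}\le Me^{-\lambda t}.$$

On the event $\{\zeta>t\}$, the first inequality uses only $M_1\ge1$. ∎

## 8. Proof of Theorem 2

Theorem 1 supplies a substitute for the Poincaré inequality in every $L^p$. With it, Arcak's argument applies. Rescaling the components commutes with $D$, so we may assume that all weights equal 1.

By compactness of $\mathcal X$, we can choose $0<\nu<\lambda$ and $\eta>0$ such that

$$\mathfrak m[J(v)-2\nu D]\le-\eta\qquad(v\in\mathcal X).$$

**A contracting seminorm.** Let $Q_t$ be the semigroup of the coupling killed at $\tau$. For off-diagonal $z$, define

$$\rho(z)=\mathbb E_ze^{\nu\tau},\qquad m_z=\int_0^\infty e^{\nu t}Q_t(z,\cdot)\,dt.$$

We have $\rho\ge1$. By Theorem 1, both $\rho$ and the total masses of the measures $m_z$ are uniformly bounded. The Markov property gives

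$$Q_t\rho\le e^{-\nu t}\rho,\qquad m_zQ_t\le e^{-\nu t}m_z. \tag{8.1}$$

For a continuous scalar or vector function $w$ on $T$, write $\delta w(x,y)=w(x)-w(y)$. Then $\delta P_tw=Q_t\delta w$. For $p<\infty$, put

$$N_z(w)=\Big(\int\|\delta w\|_p^p\,\rho^{1-p}\,dm_z\Big)^{1/p}.$$

For $p=\infty$, put $N_z(w)=\sup\|\delta w\|_\infty/\rho$, the supremum being over off-diagonal pairs. These seminorms are bounded by a constant times the supremum norm, uniformly in $z$.

For scalar $w$ and $p<\infty$, Hölder's inequality gives

$$|Q_t\delta w|^p\le(Q_t\rho)^{p-1}\,Q_t\big(|\delta w|^p\rho^{1-p}\big).$$

Together with (8.1), this yields $N_z(P_tw)\le e^{-\nu t}N_z(w)$. For $p=\infty$, the same bound follows directly from (8.1).

Write $D=\operatorname{diag}(d_i)$, and let $\mathcal R_s$ act on the $i$th component by $e^{2\nu d_is}P_{2d_is}$. The seminorm $N_z(u)$ is the $\ell^p$ norm of the vector $(N_z(u_i))_i$. Hence $\mathcal R_s$ does not increase $N_z$.

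**The Lyapunov inequality.** Duhamel's formula and strong continuity give, in the supremum norm as $s\downarrow0$,

$$u(t+s)=\mathcal R_s\big[u(t)+s\big(f(u(t))-2\nu Du(t)\big)\big]+o(s).$$

By the mean value theorem and compactness, the map $v\mapsto v+s(f(v)-2\nu Dv)$ has Lipschitz constant at most $1-\eta s+o(s)$ on $\mathcal X$. The upper right derivative of the continuous function $t\mapsto N_z(u(t))$ is therefore at most $-\eta N_z(u(t))$. Thus

$$N_z(u(t))\le M_4e^{-\eta t}\qquad\text{uniformly in }z.$$

**Passage to $L^2$.** For $0<h\le1$, put $u^h(t)=h^{-1}\int_0^hP_su(t)\,ds$. Then

$$|\delta u_i^h(t)(z)|\le h^{-1}\int|\delta u_i(t)|\,dm_z\le M_5h^{-1}e^{-\eta t}.$$

The spectral theorem gives $\|(P_s-I)P_{s'}\|_{L^2\to L^2}\le(s/s')^{1/2}$. Since $u$ and $f(u)$ are bounded, Duhamel's formula on $[t-1,t]$ gives $\|u(t)-u^h(t)\|_{L^2}\le M_6h^{1/2}$ for $t\ge1$. Taking $h=e^{-2\eta t/3}$, we conclude that

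$$\|u(t)-\bar u(t)\|_{L^2}\le M_7e^{-\eta t/3}.\qquad∎$$

## 9. A remark on hot spots

The order also gives a short coupling proof that second Neumann eigenfunctions of non-equilateral triangles have no interior critical points. That conclusion is due to Judge and Mondal [14].

By Proposition 6, if $w$ is continuous and $\preceq$-increasing, then $P_tw(x)\le P_tw(y)$ for $(x,y)\in K^\circ$. Differences of continuous increasing functions form an algebra that contains the constants and separates points, so they are dense in $C(T)$. Some increasing $w$ therefore has a nonzero projection $\varphi$ on the $\lambda$-eigenspace. The eigenfunction

$$\varphi=\lim_{t\to\infty}e^{\lambda t}(P_tw-\bar w)$$

is then increasing away from the vertices.

By Lemma 3, the angular derivative of $\varphi$ about $A$ has one sign. It satisfies the same Helmholtz equation as $\varphi$, and it is not identically zero by Lemma 8. The strong maximum principle shows that it has no interior zero, so $\varphi$ has no interior critical point. Finally, $\lambda$ is simple unless $T$ is equilateral [16].

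## References

1. Z. Aminzare and E. D. Sontag, *Some remarks on spatial uniformity of solutions of reaction-diffusion PDE's and a related synchronization problem for ODE's*, arXiv:1312.7145.
2. M. Arcak, *On spatially uniform behavior in reaction-diffusion PDE and coupled ODE systems*, arXiv preprint, August 2009.
3. R. Atar and K. Burdzy, *On Neumann eigenfunctions in lip domains*, J. Amer. Math. Soc. 17 (2004), 243–265; *Mirror couplings and Neumann eigenfunctions*, Indiana Univ. Math. J. 57 (2008), 1317–1351.
4. S. Banerjee and W. S. Kendall, *Rigidity for Markovian maximal couplings of elliptic diffusions*, arXiv:1412.2647; *Coupling the Kolmogorov diffusion: maximality and efficiency considerations*, arXiv:1506.04804.
5. R. Bañuelos, *An exposition of OpenAI's planar hot spots theorem*, arXiv:2611.41068.
6. R. Bañuelos and K. Burdzy, *On the "hot spots" conjecture of J. Rauch*, J. Funct. Anal. 164 (1999), 1–33.
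7. D. P. Bertsekas and S. E. Shreve, *Stochastic Optimal Control: The Discrete Time Case*, Academic Press, 1978.
8. K. Burdzy, *My favorite open problems*, sites.math.washington.edu/~burdzy/open_mathjax.php.
9. K. Burdzy and W. S. Kendall, *Efficient Markovian couplings: examples and counterexamples*, Ann. Appl. Probab. 10 (2000), 362–409.
10. H. Chen, C. Gui and R. Yao, *Uniqueness of critical points of the second Neumann eigenfunctions on triangles*, arXiv:2311.12659.
11. E. B. Davies, *Heat Kernels and Spectral Theory*, Cambridge University Press, 1989.
12. S. N. Ethier and T. G. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986.
13. M. Fukushima, Y. Oshima and M. Takeda, *Dirichlet Forms and Symmetric Markov Processes*, 2nd ed., de Gruyter, 2011.
14. C. Judge and S. Mondal, *Euclidean triangles have no hot spots*, Ann. of Math. 191 (2020), 167–211; erratum, 195 (2022), 337–362.
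15. N. V. Krylov, *On the selection of a Markov process from a system of processes and the construction of quasi-diffusion processes*, Math. USSR Izv. 7 (1973), 691–709.
16. B. Siudeja, *On the hot spots conjecture for acute triangles*, arXiv:1308.3005.
17. D. W. Stroock and S. R. S. Varadhan, *Multidimensional Diffusion Processes*, Springer, 1979.
18. H. Tanaka, *Stochastic differential equations with reflecting boundary condition in convex regions*, Hiroshima Math. J. 9 (1979), 163–177.
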